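# Unitarizable groups and injective von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Plan**

- §0. Introduction
- §1. Cocycles, rows and columns. Preliminary results
- §2. Main result
- §3. Groups and their actions
- §4. Subgroups. Elementary groups
- §5. Limits of the method

**Abstract.** Dixmier asked in 1950 whether a group is amenable as soon as all its uniformly bounded representations are unitarizable. This was recently proved for discrete groups. We study the locally compact case and show that an exact unitarizable group has an injective von Neumann algebra. No unimodularity is assumed, and no bound on the similarity degree. More generally, the crossed product by a unitarizable non-singular action of an exact group is injective. For discrete exact groups this characterizes Zimmer's amenable actions. We also answer Dixmier's question for elementary totally disconnected groups. An example shows that cocycles of the regular representation cannot settle the question for all locally compact groups.

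## §0. Introduction

Unless we say otherwise, groups are locally compact and second countable. Representations are strongly continuous and act on separable Hilbert spaces. A representation $\sigma$ of $G$ is *uniformly bounded* if
$$|\sigma|=\sup_{s\in G}\|\sigma(s)\|<\infty .$$
It is *unitarizable* if $S^{-1}\sigma(\cdot)S$ is unitary for some invertible operator $S$. We call $G$ unitarizable if all its uniformly bounded representations are.

Amenable groups are unitarizable ([Da], [Di]), and Dixmier asked about the converse. The first non-unitarizable group to be found was $SL_2(\mathbb R)$ ([EM]). For discrete groups, Pisier [P1] proved the converse when the similarity degree is at most 2, that is, when one can take $\|S\|\,\|S^{-1}\|\le K|\sigma|^2$. The full converse for discrete groups was obtained in 2026 by OpenAI [O1]; see also Alekseev's account [A].

The proof for discrete groups builds a bounded non-inner cocycle for a multiple of the regular representation $\lambda$. Its last step uses the finite trace of the von Neumann algebra $VN(G)=\lambda(G)''$. A general locally compact group offers no such trace. In fact the statement itself fails: there is a non-amenable group for which all these cocycles are inner (Proposition 5.1). Our main theorem gives a conclusion that survives.

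Recall that $G$ is *exact* iff it has a topologically amenable action on a compact space ([BCL]). For instance, every closed subgroup of a connected Lie group, or of the automorphism group of a locally finite tree, is exact.

**Theorem 0.1.** *Let $G$ be an exact locally compact group. If $G$ is unitarizable, then $VN(G)$ is injective.*

*More precisely, suppose that $VN(G)$ is not injective, and let $\varepsilon>0$. Then $G$ has a non-unitarizable representation $\sigma$ with $|\sigma|\le1+\varepsilon$, which is an extension of $\lambda\otimes1_{\ell_2}$ by itself.*

It is instructive to compare this with $C^*$-algebras. If a $C^*$-algebra has similarity degree at most 2, then every von Neumann algebra it generates is injective ([P1, Theorem 6.1] in the semi-finite case, [P3] in general). There the bound on the degree is essential, since Kadison's similarity problem has a positive solution [O2]. For the regular representation of an exact group, Theorem 0.1 says that no bound is needed.

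The proof also applies to actions. Let $G$ act non-singularly on a standard probability space $(X,\mu)$, and let $\alpha$ be the induced action on $L_\infty(X)$. A *bounded representation of the action* is a pair $(\theta,\sigma)$ on one Hilbert space, where $\theta$ is a normal unital $*$-representation of $L_\infty(X)$, $\sigma$ is a uniformly bounded representation of $G$, and
$$\sigma(s)\theta(f)\sigma(s)^{-1}=\theta(\alpha_s f).$$
This is the operator form of a uniformly bounded measurable cocycle over the action. We call the action *unitarizable* if every such $\sigma$ can be unitarized by an operator $S$ commuting with the range of $\theta$.

**Theorem 0.2.** *If a non-singular action of an exact group $G$ on $(X,\mu)$ is unitarizable, then $L_\infty(X)\rtimes G$ is injective. If $G$ is moreover discrete, then an action of $G$ is unitarizable iff it is amenable in Zimmer's sense.*

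The action need not be free, and it may be of type III.

For one large class of groups, we can answer Dixmier's question without assuming exactness. Following Wesolek [W], the *elementary* groups form the smallest class of totally disconnected groups that contains the profinite and the discrete ones, and is stable under extensions and under countable increasing unions of open subgroups.

**Theorem 0.3.** *An elementary group is unitarizable iff it is amenable.*

This is easier than the other two theorems. It follows from [O1] once unitarizability is known to pass to closed normal subgroups.

We do not settle Dixmier's question for all locally compact groups. Among exact groups, Theorem 0.1 reduces it to those with an injective von Neumann algebra, and some of these, such as $SL_2(\mathbb R)$, are not amenable. For discrete groups, injectivity of $VN(G)$ is equivalent to amenability. So we obtain a different proof of [O1] in the exact case, but not in the non-exact one.

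Three earlier ideas enter the argument.

1. Bożejko and Fendler [BF] split an invariant kernel into a part with bounded rows and a part with bounded columns. The coboundary of either part then satisfies both bounds.
2. Giving this construction finite matrix coefficients is the decisive idea of [O1]. Free coefficients appear in a related similarity question in [P5].
3. Injectivity can be recognized from row-plus-column decompositions ([P2], [CS]). Pisier applied this to similarity problems in [P3].

What is new here is that we decompose arbitrary elements of the commutant, rather than kernels, and we do so inside a nuclear $C^*$-algebra. All the values of the resulting coboundary then lie in a single exact $C^*$-algebra. A theorem of Haagerup and Thorbjørnsen [HT] therefore provides one family of matrices that works for every group element at once. The only trace we use is that of these matrices.

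In §1 we turn unitarizability into a distance estimate and recall the two theorems just mentioned. In §2 we prove an abstract criterion for injectivity. We deduce Theorems 0.1 and 0.2 from it in §3, and prove Theorem 0.3 in §4. In §5 we explain where the method stops.

## §1. Cocycles, rows and columns. Preliminary results

Let $\pi$ be a unitary representation of $G$ on $H$. For an operator $T$ on $H$, or on $H\otimes K$ with $K$ another Hilbert space, we put
$$s\cdot T=(\pi(s)\otimes1)\,T\,(\pi(s)\otimes1)^*,\qquad \partial T(s)=T-s\cdot T,\qquad \|\partial T\|=\sup_{s\in G}\|\partial T(s)\|.$$

Let $\mathcal Z\subset B(H)$ be a commutative von Neumann algebra normalized by $\pi(G)$. For Theorem 0.1, the case $\mathcal Z=\mathbb C1$ suffices. We set
$$P=\mathcal Z',\qquad M=P\cap\pi(G)'.$$
A *cocycle* is a bounded, strongly continuous map $D\colon G\to P\,\bar\otimes\,B(\ell_2)$ such that
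$$D(st)=D(s)+s\cdot D(t).$$
It is *inner* if $D=\partial T$ for some $T\in P\,\bar\otimes\,B(\ell_2)$.

Each cocycle defines a representation on $(H\otimes\ell_2)\oplus(H\otimes\ell_2)$, namely
$$\sigma_D(s)=\begin{pmatrix}1&D(s)\\0&1\end{pmatrix}\begin{pmatrix}\pi(s)\otimes1&0\\0&\pi(s)\otimes1\end{pmatrix}.$$
We have $|\sigma_D|\le1+\sup_s\|D(s)\|$. Let $\mathcal Z$ act diagonally on this space. The first factor above commutes with $\mathcal Z$, so $\sigma_D(s)$ and $\pi(s)$ induce the same automorphism of $\mathcal Z$.

The next two lemmas are standard when $\mathcal Z=\mathbb C1$.

**Lemma 1.1.** *If $\sigma_D$ is unitarized by an operator $S$ commuting with $\mathcal Z$, then $D$ is inner.*

*Proof.* Let $L$ be the first summand. The subspace $S^{-1}L$ is invariant under $\mathcal Z$ and under the unitary representation $S^{-1}\sigma_D(\cdot)S$. Its orthogonal projection $e$ therefore commutes with both. Thus $SeS^{-1}$ is an idempotent with range $L$, commuting with $\mathcal Z$ and with $\sigma_D(G)$. It has the form
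$$\begin{pmatrix}1&-T\\0&0\end{pmatrix},\qquad T\in P\,\bar\otimes\,B(\ell_2).$$
Comparing upper right entries in the commutation relation with $\sigma_D(s)$ gives $D(s)=T-s\cdot T$. ∎

**Lemma 1.2.** *If every cocycle is inner, there is a constant $K$ such that, for all $N$ and all $T\in P\otimes M_N$,*
$$\operatorname{dist}(T,\,M\otimes M_N)\le K\|\partial T\|.\tag{1.1}$$

*Proof.* Otherwise there are $T_k\in P\otimes M_{N_k}$ with $\|\partial T_k\|\le1$ and $\operatorname{dist}(T_k,M\otimes M_{N_k})\ge k$. Identify $\ell_2$ with $\bigoplus_k\mathbb C^{N_k}$. Then $D=\bigoplus_k\partial T_k$ is a cocycle. It is strongly continuous because it is a bounded direct sum of strongly continuous maps.

Write $D=\partial T$, and let $T_{kk}$ be the $k$-th diagonal block of $T$. Then $\partial(T_k-T_{kk})=0$, so $T_k-T_{kk}\in M\otimes M_{N_k}$. This gives $k\le\|T\|$ for every $k$, which is absurd. ∎

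For an $n$-tuple $x=(x_i)$ of operators, let
$$\|x\|_R=\Big\|\sum x_ix_i^*\Big\|^{1/2},\qquad \|x\|_C=\Big\|\sum x_i^*x_i\Big\|^{1/2},\qquad \|x\|_{R\cap C}=\max\{\|x\|_R,\|x\|_C\}.$$
If the $x_i$ belong to a $C^*$-algebra $B$, let
$$[x]_B=\inf\big\{\max(\|y\|_R,\|z\|_C)\ :\ x=y+z,\ \ y,z\in B^n\big\}.$$
This quantity depends on $B$, and the dependence detects injectivity.

**Theorem 1.3** ([P2, Theorem 2.9], [CS]; recalled in this form in [P3]). *A von Neumann algebra $M\subset B(H)$ is injective iff there is a constant $c$ such that $[x]_M\le c\,[x]_{B(H)}$ for all $n$ and all $x\in M^n$.*

For each $N$, let $g_1^{(N)},\dots,g_n^{(N)}$ be $N\times N$ random matrices whose entries are independent centered complex Gaussian variables of variance $1/N$. We write $\tau_N$ for the normalized trace of $M_N$.

**Theorem 1.4** ([HT, Theorem 4.5]). *If $X_1,\dots,X_n$ belong to an exact $C^*$-algebra, then almost surely*
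$$\limsup_{N\to\infty}\Big\|\sum X_i\otimes g_i^{(N)}\Big\|\le2\|X\|_{R\cap C}.$$

**Lemma 1.5.** *Let $X_1,\dots,X_n$ belong to an exact $C^*$-algebra. Then there are $N$ and $Y_1,\dots,Y_n\in M_N$ such that*
$$\tau_N(Y_i^*Y_j)=\delta_{ij}\qquad\text{and}\qquad\Big\|\sum X_i\otimes Y_i\Big\|\le3\|X\|_{R\cap C}.$$

*Proof.* The variable $\tau_N(g_i^{(N)*}g_j^{(N)})$ has mean $\delta_{ij}$ and variance $N^{-2}$. Hence it tends to $\delta_{ij}$ almost surely. By the scalar case of Theorem 1.4, the norms $\|g_i^{(N)}\|$ are almost surely bounded in $N$.

Fix a sample for which these two facts and the conclusion of Theorem 1.4 hold. For large $N$, the Gram–Schmidt process in $L_2(\tau_N)$ turns $(g_i^{(N)})$ into an orthonormal family $(Y_i^{(N)})$. The matrix of this change of basis tends to the identity, so $\|Y_i^{(N)}-g_i^{(N)}\|\to0$. It remains to take $N$ large. ∎

The opposite inequality needs no exactness.

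**Lemma 1.6.** *Let $Y_1,\dots,Y_n\in M_N$ be orthonormal for $\tau_N$, and let $T\in B(H)\otimes M_N$. Put*
$$t_i=(\mathrm{id}\otimes\tau_N)\big(T(1\otimes Y_i^*)\big).$$
*Then $\|t\|_{R\cap C}\le\|T\|$.*

*Proof.* Complete $(Y_i)$ to an orthonormal basis of $M_N$, so that $T=\sum_{i\le N^2}t_i\otimes Y_i$. Since $\tau_N$ is a trace,
$$(\mathrm{id}\otimes\tau_N)(T^*T)=\sum_{i\le N^2}t_i^*t_i,\qquad(\mathrm{id}\otimes\tau_N)(TT^*)=\sum_{i\le N^2}t_it_i^*.$$
Both operators have norm at most $\|T\|^2$. ∎

## §2. Main result

In this section $G$ is an arbitrary group, and no topology is involved.

**Theorem 2.1.** *Let $\pi$ be a unitary representation of $G$ on $H$, and let $M\subset\pi(G)'$ be a von Neumann algebra. Suppose that there are $C^*$-algebras $A\subset B\subset B(H)$ and a constant $K$ with the following properties.*

(a) *$A$ is a weak-$*$ dense subalgebra of $M$.*

(b) *$B$ is nuclear.*

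(c) *The operators $\bigoplus_{s\in G}\partial b(s)$, for $b\in B$, all lie in one exact $C^*$-algebra acting on $\bigoplus_{s\in G}H$.*

(d) *The estimate (1.1) holds for all $N$ and all $T\in B\otimes M_N$.*

*Then $M$ is injective.*

We will verify the criterion of Theorem 1.3 in two steps. First we move a decomposition from $B(H)$ into $B$, at the price of a weak-$*$ approximation. Then we move it from $B$ into $M$.

The first step uses the local reflexivity of $C^*$-subalgebras of nuclear $C^*$-algebras ([EH]; see [P4, Chapter 18]). For our algebra $A$, this means the following. If $F$ is a finite dimensional operator space, every linear map $u\colon F\to A^{**}$ is a pointwise weak-$*$ limit of maps $u_\beta\colon F\to A$ with $\|u_\beta\|_{cb}\le\|u\|_{cb}$.

**Lemma 2.2.** *Assume* (a) *and* (b). *Every $x\in M^n$ with $[x]_{B(H)}<1$ is the weak-$*$ limit of a net of tuples $a\in A^n$ with $[a]_B<3$.*

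*Proof.* Let $R_n=\operatorname{span}(e_{1i})$ and $C_n=\operatorname{span}(e_{i1})$ be the row and column spaces. Recall that the map $e_{1i}\mapsto z_i$ on $R_n$ has cb norm $\|z\|_C$. Likewise, the map $e_{i1}\mapsto y_i$ on $C_n$ has cb norm $\|y\|_R$.

Let $F\subset R_n\oplus_\infty C_n$ be the span of the vectors $\delta_i=e_{1i}\oplus e_{i1}$. By the assumption on $x$, the map $u\colon F\to M$ given by $u(\delta_i)=x_i$ satisfies $\|u\|_{cb}\le2$.

By (a), there is a normal surjection $A^{**}\to M$ which is the identity on $A$. It has a $*$-homomorphic section. Lift $u$ through this section and apply local reflexivity. We obtain maps $u_\beta\colon F\to A$ with $\|u_\beta\|_{cb}\le2$ and $u_\beta(\delta_i)\to x_i$ weak-$*$ in $M$.

Fix $\beta$ and put $a_i=u_\beta(\delta_i)$. By (b), there are completely positive contractions $\varphi\colon B\to M_k$ and $\psi\colon M_k\to B$ with
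$$\sum_i\|a_i-\psi\varphi(a_i)\|<1.$$
By the injectivity of $M_k$, the map $\varphi u_\beta$ extends to $v\colon R_n\oplus_\infty C_n\to M_k$ with $\|v\|_{cb}\le2$. Set
$$y_i=\psi v(0\oplus e_{i1})+a_i-\psi\varphi(a_i),\qquad z_i=\psi v(e_{1i}\oplus0).$$
These elements lie in $B$, and $a=y+z$. Moreover $\|y\|_R<3$ and $\|z\|_C\le2$. ∎

The second step is the heart of the proof.

**Lemma 2.3.** *Assume* (a), (c) *and* (d). *Let $a\in A^n$, and suppose that $a=y+z$ with $y,z\in B^n$, $\|y\|_R\le1$ and $\|z\|_C\le1$. Then there is $q\in M^n$ such that*
$$\|q\|_R\le1+6K\qquad\text{and}\qquad\|a-q\|_C\le1+6K.$$

*Proof.* Since $a_i$ commutes with $\pi(G)$, we have for every $s\in G$
$$y_i-s\cdot y_i=s\cdot z_i-z_i.\tag{2.1}$$
Put $X_i=\bigoplus_{s\in G}\partial y_i(s)$. The left side of (2.1) shows that $\|X\|_R\le2$. The right side shows that $\|X\|_C\le2$.

By (c), Lemma 1.5 applies to $X$. Let $Y_1,\dots,Y_n\in M_N$ be the matrices it provides, and set
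$$T=\sum_i y_i\otimes Y_i\in B\otimes M_N.$$
Then
$$\|\partial T\|=\sup_{s\in G}\Big\|\sum_i\partial y_i(s)\otimes Y_i\Big\|=\Big\|\sum_iX_i\otimes Y_i\Big\|\le6.$$
By (d), there is $Q\in M\otimes M_N$ with $\|T-Q\|\le6K$. (The distance is attained, by weak-$*$ compactness.) Define
$$q_i=(\mathrm{id}\otimes\tau_N)\big(Q(1\otimes Y_i^*)\big)\in M.$$
The corresponding coefficients of $T$ are the $y_i$. So Lemma 1.6, applied to $T-Q$, gives
$$\|y-q\|_{R\cap C}\le6K.$$
The two required estimates now follow from the identities $q=y-(y-q)$ and $a-q=z+(y-q)$. ∎

*Proof of Theorem 2.1.* Put $c=3(1+6K)$ and
$$\Omega=\{y+z\ :\ y,z\in M^n,\ \|y\|_R\le c,\ \|z\|_C\le c\}.$$
This is a sum of two weak-$*$ compact sets, so it is weak-$*$ closed. By Lemma 2.3 and homogeneity, $\Omega$ contains every $a\in A^n$ with $[a]_B<3$. By Lemma 2.2, it then contains every $x\in M^n$ with $[x]_{B(H)}<1$. Hence
$$[x]_M\le c\,[x]_{B(H)}\qquad(x\in M^n).$$
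Since $c$ does not depend on $n$, Theorem 1.3 shows that $M$ is injective. ∎

## §3. Groups and their actions

Let $G$ be an exact locally compact group acting non-singularly on $(X,\mu)$. By [V], we may assume that $X$ is a compact metrizable space and that the action is continuous.

Let $\kappa$ be the Koopman representation of $G$ on $L_2(X)$, and let $\rho$ be the right regular representation on $L_2(G)$. On
$$H=L_2(G)\otimes L_2(X)=L_2(G\times X)$$
we consider
$$\pi(s)=\lambda(s)\otimes\kappa(s),\qquad\mathcal Z=1\otimes L_\infty(X),\qquad r(t)=\rho(t)\otimes1.$$
Define $P$ and $M$ as in §1. We identify a bounded function on $G\times X$ with the corresponding multiplication operator. For such a function $h$,
$$\big(\pi(s)h\pi(s)^*\big)(g,\omega)=h(s^{-1}g,s^{-1}\omega),\qquad\big(r(t)hr(t)^*\big)(g,\omega)=h(gt,\omega).\tag{3.1}$$

The algebra $M'$ is generated by $\mathcal Z$ and $\pi(G)$, and it is a copy of $L_\infty(X)\rtimes G$. By the commutation theorem for crossed products ([T, §X.1]), $M$ is generated by $r(G)$ together with the functions $(g,\omega)\mapsto f(g^{-1}\omega)$, for $f\in L_\infty(X)$. When $X$ is a point, this is the familiar identity $\lambda(G)'=\rho(G)''$.

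Fix a compact space $Z$ on which $G$ acts amenably, and a point $z_0\in Z$. For every compact $G$-space $W$, the diagonal action on $Z\times W$ is again amenable. Consequently the full crossed product $C(Z\times W)\rtimes G$ is nuclear ([AD3, §5]). This is our only use of the exactness of $G$.

**Proposition 3.1.** *There are $C^*$-algebras $A\subset B\subset P$ satisfying conditions* (a), (b) *and* (c) *of Theorem 2.1.*

*Proof.* For $f\in C(Z\times X)$, put
$$m(f)(g,\omega)=f(g^{-1}z_0,\,g^{-1}\omega).$$
By (3.1), the pair $(m,r)$ is covariant. It integrates to a $*$-representation
$$\Psi\colon C(Z\times X)\rtimes G\to B(H).$$
Let $B$ be the range of $\Psi$. It is a quotient of a nuclear algebra, so (b) holds. Multiplication operators and $r(G)$ commute with $\mathcal Z$, so $B\subset P$.

Let $A\subset B$ be the image of $C(X)\rtimes G$, where $C(X)$ is viewed as the algebra of functions that do not depend on the variable in $Z$. Then $A$ acts non-degenerately, and the above description of $M$ gives $A''=M$. This is (a).

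For (c) we use two copies of $Z$. Given $s\in G$ and $f\in C(Z\times Z\times X)$, put
$$m_s(f)(g,\omega)=f(g^{-1}z_0,\,g^{-1}sz_0,\,g^{-1}\omega).$$
Again $(m_s,r)$ is covariant. It integrates to a $*$-representation $\Phi_s$ of the nuclear algebra
$$E=C(Z\times Z\times X)\rtimes G.$$
The equivariant maps $(z_1,z_2,\omega)\mapsto(z_k,\omega)$, for $k=1,2$, induce $*$-homomorphisms $j_k\colon C(Z\times X)\rtimes G\to E$. Clearly $\Phi_sj_1=\Psi$.

By (3.1), conjugation by $\pi(s)$ sends the function $f(g^{-1}z_0,g^{-1}\omega)$ to the function $f(g^{-1}sz_0,g^{-1}\omega)$. It also fixes every $r(t)$. Therefore
$$\Phi_sj_2(w)=s\cdot\Psi(w)\qquad\big(w\in C(Z\times X)\rtimes G\big).$$
For $b=\Psi(w)$ we conclude that
$$\bigoplus_{s\in G}\partial b(s)=\Big(\bigoplus_{s\in G}\Phi_s\Big)\big(j_1(w)-j_2(w)\big).$$
The range of $\bigoplus_s\Phi_s$ is a quotient of $E$. It is nuclear, and in particular exact. ∎

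**Corollary 3.2.** *If every cocycle $G\to P\,\bar\otimes\,B(\ell_2)$ is inner, then $L_\infty(X)\rtimes G$ is injective.*

*Proof.* Proposition 3.1 gives (a), (b) and (c). Since $B\subset P$, Lemma 1.2 gives (d). By Theorem 2.1, $M$ is injective, and hence so is its commutant. ∎

*Proof of Theorem 0.1.* Let $X$ be a point, so that $\pi=\lambda$ and $\mathcal Z=\mathbb C1$. If $VN(G)$ is not injective, Corollary 3.2 provides a non-inner cocycle $D$. After multiplying $D$ by a positive scalar, we may assume that $\sup_s\|D(s)\|\le\varepsilon$. Then $|\sigma_D|\le1+\varepsilon$, and $\sigma_D$ is not unitarizable by Lemma 1.1. ∎

*Proof of Theorem 0.2.* For every cocycle $D$, the diagonal action of $\mathcal Z\simeq L_\infty(X)$ and the representation $\sigma_D$ form a bounded representation of the action. If the action is unitarizable, Lemma 1.1 shows that $D$ is inner. Corollary 3.2 then gives the first assertion.

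Now let $G$ be discrete. By [AD1] and [AD2, Théorème 3.3], the following three conditions are equivalent:

- the crossed product $L_\infty(X)\rtimes G$ is injective;
- the action is amenable;
- there is a net of maps $\nu_k\colon G\to L_\infty(X)_+$ with $\sum_s\nu_k(s)=1$ such that, for each $t\in G$,
$$\varepsilon_{k,t}:=\sum_s\big|\alpha_t(\nu_k(s))-\nu_k(ts)\big|\longrightarrow0\quad\text{weak-}*.$$

It remains to show that an amenable action is unitarizable. This is the usual averaging argument of Day and Dixmier.

Let $(\theta,\sigma)$ be a bounded representation of the action, and put $c=|\sigma|$. The maps $\beta_s(T)=\sigma(s^{-1})^*T\sigma(s^{-1})$ satisfy $\beta_t\beta_s=\beta_{ts}$ and
$$\beta_s(\theta(f)T)=\theta(\alpha_sf)\beta_s(T),\qquad\beta_s(T\theta(f))=\beta_s(T)\theta(\alpha_sf).$$
In particular $\beta_s(1)$ commutes with the range of $\theta$. We also have $c^{-2}\le\beta_s(1)\le c^2$. The operators
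$$T_k=\sum_s\theta(\nu_k(s))\,\beta_s(1)$$
share both properties, and
$$-c^2\theta(\varepsilon_{k,t})\le\beta_t(T_k)-T_k\le c^2\theta(\varepsilon_{k,t}).$$
A weak-$*$ cluster point $T$ of $(T_k)$ is therefore positive, invertible and fixed by every $\beta_t$. It commutes with the range of $\theta$. Thus $S=T^{-1/2}$ is the required similarity. ∎

## §4. Subgroups. Elementary groups

Exactness is not assumed in the next proposition. Note first that quotients of unitarizable groups are obviously unitarizable.

**Proposition 4.1.** *Let $G$ be unitarizable, and let $L$ be a closed subgroup which is open or normal. Then $L$ is unitarizable.*

*Proof.* In both cases $G/L$ carries a $G$-invariant measure. Choose a Borel section $c\colon G/L\to G$ with $c(L)=e$. Given a uniformly bounded representation $\sigma$ of $L$ on $H$, define the induced representation on $L_2(G/L;H)$ by
$$(\Pi(s)\xi)(q)=\sigma\big(c(q)^{-1}s\,c(s^{-1}q)\big)\,\xi(s^{-1}q).$$
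We have $|\Pi|\le|\sigma|$. Since $\Pi$ is weakly measurable and acts on a separable space, it is strongly continuous. By hypothesis, there is a positive invertible operator $T$ with
$$\Pi(s)^*T\,\Pi(s)=T\qquad(s\in G).\tag{4.1}$$

If $L$ is open, $\sigma$ is a subrepresentation of the restriction of $\Pi$ to $L$, and we are done.

Suppose that $L$ is normal. For $l\in L$, the operator $\Pi(l)$ is decomposable, with fibers $\sigma(c(q)^{-1}l\,c(q))$. Hence $u^*Tu$ satisfies (4.1) for $s\in L$, whenever $u$ is a unitary in $L_\infty(G/L)$. Average over this commutative group of unitaries. We obtain a positive invertible operator $T'$ that commutes with $L_\infty(G/L)$ and satisfies (4.1) for $s\in L$. In particular $T'$ is decomposable.

Let $L_0\subset L$ be countable and dense. For almost every $q$, the fiber $T'(q)$ is positive and invertible, and the inner product it defines is preserved by $\sigma(c(q)^{-1}L_0\,c(q))$. Fix one such $q$. By strong continuity, this inner product is preserved by all of $\sigma(L)$. ∎

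*Proof of Theorem 0.3.* Let $\mathcal D$ be the class of groups which are either amenable or non-unitarizable. It contains the profinite groups. It also contains the countable discrete groups, because every non-amenable one has a non-unitarizable uniformly bounded representation on a separable space ([O1], [A]).

Suppose that $G$ is unitarizable and has a closed normal subgroup $L$ with $L$ and $G/L$ in $\mathcal D$. By Proposition 4.1, both are unitarizable, so both are amenable. Hence $G$ is amenable.

Similarly, suppose that $G$ is unitarizable and is an increasing union of open subgroups in $\mathcal D$. These subgroups are unitarizable, hence amenable, and so $G$ is amenable.

Thus $\mathcal D$ contains all elementary groups. The converse implication is the theorem of Day and Dixmier. ∎

Closed subgroups of exact groups are exact. So Theorem 0.1 and Proposition 4.1 together give the following hereditary statement.

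**Corollary 4.2.** *Let $G$ be exact and unitarizable. Suppose that $L$ is obtained from $G$ by passing finitely many times to an open subgroup or to a closed normal subgroup. Then $VN(L)$ is injective.*

## §5. Limits of the method

The proof of Theorem 0.1 uses only the cocycles of the regular representation. Their innerness does not imply amenability.

**Proposition 5.1.** *Let $\Gamma=SL_2(\mathbb Z)$ act by left multiplication on the additive group $V=M_2(\mathbb R)$, and let $G=V\rtimes\Gamma$. Then $G$ is exact and non-amenable. Nevertheless, for $\pi=\lambda$ and $\mathcal Z=\mathbb C1$, every cocycle is inner.*

*Proof.* The group $G$ is a closed subgroup of a connected Lie group, so it is exact. It has $\Gamma$ as a quotient, so it is not amenable.

The restriction of $\lambda\otimes1$ to $V$ is a multiple of the regular representation of $V$. Its spectral measure $\mathcal E$ on $\widehat V\simeq M_2(\mathbb R)$ is therefore absolutely continuous. The dual action of $\Gamma$ is $\gamma\cdot\eta={}^t\gamma^{-1}\eta$. On the conull set $GL_2(\mathbb R)$ this action is free and proper, so it has a Borel fundamental domain $F$. The projections $e_\gamma=\mathcal E(\gamma\cdot F)$ are mutually orthogonal, have sum 1, and satisfy $t\cdot e_\gamma=e_{t\gamma}$ for $t\in\Gamma$.

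Let $D$ be a cocycle, and let $T_0$ be the average of $D|_V$ with respect to an invariant mean on $V$. Then $D=\partial T_0$ on $V$. After subtracting $\partial T_0$, we may assume that $D$ vanishes on $V$. For $v\in V$ and $s\in G$, we then have
$$v\cdot D(s)=D(vs)=D\big(s\,(s^{-1}vs)\big)=D(s).$$
So each $D(s)$ commutes with all the $e_\gamma$. Consequently
$$T=\sum_{\gamma\in\Gamma}e_\gamma D(\gamma)$$
is a bounded operator, and it is fixed by $V$. For $t\in\Gamma$,
$$t\cdot T=\sum_\gamma e_{t\gamma}\big(D(t\gamma)-D(t)\big)=T-D(t).$$
Thus $D$ and $\partial T$ agree on $V$ and on $\Gamma$, hence on $G$. ∎

This group is not a counterexample to Dixmier's question, because its quotient $\Gamma$ is not unitarizable. It shows that a complete solution for locally compact groups must go beyond extensions of multiples of $\lambda$ by one another.

**Remark 5.2.** Condition (c) cannot be dropped from Theorem 2.1. Let $M$ be the right von Neumann algebra of the free group $\mathbb F_2$, with $A$ and $B$ as in Proposition 3.1. Take for $G$ the whole unitary group of $M'$. Then (a) and (b) hold. So does (d), by the universal hyperreflexivity estimate of [O2]. Yet $M$ is not injective.

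So, for this algebra, condition (c) is what separates Dixmier's problem from Kadison's. It holds when $B$ is moved by the elements of $\mathbb F_2$, and it fails when $B$ is moved by all the unitaries of $VN(\mathbb F_2)$.

**Problem 5.3.** *Does Theorem 0.1 hold without exactness?*

**Problem 5.4.** *If $G$ is unitarizable and $VN(G)$ is injective, must $G$ be amenable?*

By Theorem 0.1, a positive answer to Problem 5.4 would settle Dixmier's question for all exact groups.
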